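\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{frontmatter}

\title{A short proof of the degree bounds for Gr\"obner bases of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-negatively graded free module of rank $m$ over $\K[x_1,\dots,x_n]$, and let $M$ be a graded submodule with $\dim F/M=r\geq 1$. Liang showed that if $F$ and $M$ are generated in degrees at most $D$, then every reduced Gr\"obner basis of $M$ has degree at most $2[\frac12((Dm)^{n-r}m+D)]^{2^{r-1}}$. We derive this theorem from two short lemmas on Hilbert series, without cone decompositions or Macaulay constants. For non-graded $M$ the same argument gives a Gr\"obner basis of degree at most $2[\frac12((Dm)^{(n-r)^2}m+D)]^{2^{r}}$. This second bound was originally stated for the reduced basis, and we show by an example that it fails in that form.
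\end{abstract}

\end{frontmatter}

\section{Introduction}

The cost of computing a Gr\"obner basis depends on the degrees that can occur in it. Doubly exponential bounds for these degrees go back to \citet{giusti} and \citet{moller}, who worked in characteristic zero. \citet{dube} obtained a bound over every field by decomposing an ideal and its space of normal forms into cones. \citet{mayr} made the bound depend on the dimension by placing a complete intersection inside the ideal, and \citet{HPS} corrected and sharpened Dub\'e's estimates. \citet{liang} carried the method over to modules, and \citet{nagel} recently used her version of it to bound the degrees of local cohomology.

Let $S=\K[x_1,\dots,x_n]$ with $n\geq1$. Let $F$ be a graded free $S$-module with basis $e_1,\dots,e_m$ of nonnegative degrees, the largest of which is $l$. We write $\deg(G)$ for the largest degree of an element of a finite set $G\subset F$. Our purpose is to give a short proof of Liang's main theorem.

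\begin{theorem}[{\citealp[Theorem 37]{liang}}]\label{A}
Suppose that $M\subsetneq F$ has homogeneous generators of degrees at most $D$, where $D\geq l$, and put $r=\dim F/M$. For every monomial order on $F$, the reduced Gr\"obner basis $G$ of $M$ satisfies
\[
\deg(G)\leq
\begin{cases}
Dmn-n+1 & \text{if } r=0,\\
2\left[\frac12\left((Dm)^{n-r}m+D\right)\right]^{2^{r-1}} & \text{if } r\geq 1.
\end{cases}
\]
\end{theorem}

We also prove the companion bound for non-graded modules.

\begin{theorem}[{cf.\ \citealp[Theorem 41]{liang}}]\label{B}
Suppose that $M\subsetneq F$ has generators of degrees at most $D$, where $D\geq l$, and put $r=\dim F/M$. For every monomial order on $F$, there is a Gr\"obner basis $G$ of $M$ with
\[
\deg(G)\leq 2\left[\tfrac12\left((Dm)^{(n-r)^2}m+D\right)\right]^{2^{r}}.
\]
In particular the initial monomials of the reduced Gr\"obner basis obey this bound. If the order refines the degree, so does the reduced basis itself.
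\end{theorem}

In \citet{liang} the second bound is asserted for the reduced basis under every order. The argument there dehomogenizes a Gr\"obner basis, but reducing the result can raise its degree. \citet{AL} already make this distinction for ideals. Proposition~\ref{counter} shows that the stronger assertion is false, even for a position-over-term order, so the change of wording in Theorem~\ref{B} is necessary.

Here is the idea of the proof. Following Mayr--Ritscher and Liang, we choose a complete intersection $I$ in the Fitting ideal of $F/M$. Let $N'$ be the initial module of $M$ with one minimal generator $u$ left out. The Hilbert function of $M/IF\oplus F/N'$ is at least that of $F/IF$, and the two first differ in degree $\deg u$. We remove the known Hilbert series of $F/IF$ one piece at a time. After each step we still have the Hilbert series of a module, and the bound on its generating degree has gone up by one. At the end we have a module generated in degrees at most some $b$, whose Hilbert function in degrees at least $b$ is just the difference above. If such a module vanishes in degree $b$, it vanishes in all higher degrees. Hence $\deg u\leq b$.

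The pieces we remove are Hilbert series of Dub\'e's cones, and the idea of treating a submodule and its quotient together is also his. The recursion that counts the pieces is a form of the one in \citet[\S3.3]{mayr}. The simplification is that no decomposition has to be constructed or related to the Gr\"obner basis. This eliminates the algorithms SPLIT and EXACT, standard and exact decompositions, and the Macaulay constants with their uniqueness theorem. Our Lemma~\ref{gap} is in the spirit of Macaulay's growth theorem and the persistence theorem of \citet{gotzmann}, which \citet{gasharov} extended to modules. For related work see \citet{hoa}, who applies Gotzmann's regularity theorem to initial ideals, and \citet{MS}, who prove that theorem by filtering monomial quotients. We use none of these results.

Section 2 recalls textbook material. Section 3 proves the two lemmas, and Section 4 deduces Theorem~\ref{A}. Section 5 proves Theorem~\ref{B}. The example is in Section 6 and is not needed for either proof.

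\section{Preliminaries}

\subsection{Notation}

A monomial order on $F$ is a total order $\prec$ on its monomials such that, for every $i$, one has $u\prec x_iu$, and $u\prec v$ implies $x_iu\prec x_iv$. The initial module of $M$ is denoted by $\ini(M)$. If $M$ is graded, the degree of its reduced Gr\"obner basis is the largest degree of a minimal generator of $\ini(M)$.

Extending $\K$ does not change $\dim F/M$, the reduced Gr\"obner basis, or the set of initial monomials of the elements of $M$ of degree at most a given number. We therefore take $\K$ to be infinite. If $D=0$ in either theorem, then $M$ is generated by constant vectors, $r=n$, and Gaussian elimination gives the reduced basis in degree $0$. We therefore also take $D\geq1$.

\subsection{Hilbert series}

All graded modules below are finitely generated and vanish in negative degrees. The Hilbert series of $W$ is $\HS_W=\sum_z(\dim_\K W_z)t^z$. We use two standard facts. First, $\HS_{F/M}=\HS_{F/\ini(M)}$ for graded $M$ \citep[Theorem 15.26]{eisenbud}. Second, $\dim W$ is the order of the pole of $\HS_W$ at $t=1$. In particular, if $\HS_W\geq t^a/(1-t)^k$ coefficientwise for some $a$, then $\dim W\geq k$.

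We write $\N=\{0,1,2,\dots\}$. For a nonzero power series $E$, let $\ord E$ be the least exponent occurring in $E$.

\subsection{Regular sequence}

If $c$ polynomials generate a proper ideal $I$ of height $c$, then every associated prime of $I$ has height $c$. If they are forms of degrees $d_1,\dots,d_c$, then they are a regular sequence \citep[Chapters 17 and 18]{eisenbud}, and consequently
\begin{equation}\label{ci}
\HS_{S/I}=\frac{q(t)}{(1-t)^{n-c}},\qquad q(t)=\prod_{i=1}^c(1+t+\dots+t^{d_i-1}).
\end{equation}

\begin{lemma}\label{avoid}
If a vector space $V\subset S$ generates a proper ideal of height $c$, then some $p_1,\dots,p_c\in V$ generate an ideal of height $c$.
\end{lemma}

\begin{proof}
Suppose that $(p_1,\dots,p_i)$ has height $i<c$. Its finitely many minimal primes have height $i$, so each meets $V$ in a proper subspace. As $\K$ is infinite, we can choose $p_{i+1}\in V$ outside all of them.
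\end{proof}

\subsection{Fitting ideal}\label{fitting}

Let $M\subsetneq F$ be generated by $f_1,\dots,f_s$, of degrees $D\geq D_1\geq\dots\geq D_s$, and put $c=n-\dim F/M$. Let $J$ be the ideal of $m\times m$ minors of the matrix with columns $f_1,\dots,f_s$. Then $JF\subseteq M$, and $J$ has the same radical as the annihilator of $F/M$ \citep[Proposition 20.7]{eisenbud}. So $J$ is a proper ideal of height $c$.

If $c\geq1$, some minor is nonzero. Hence $s\geq m$, and every $e_j$ occurs in some $f_i$. The minors are homogeneous if the $f_i$ are, and they have degree at most
\[
\delta=D_1+\dots+D_m-\sum_{j=1}^m\deg e_j .
\]
Note that $1\leq\delta\leq Dm-l$. If $c=0$ we put $\delta=1$.

\subsection{Homogenization}\label{homog}

Let $F^h=F\otimes_S S[x_0]$, and let $f^h$ be the homogenization of $f$ with respect to $x_0$. Order the monomials $x_0^au$ of $F^h$ by degree, and break ties by comparing the factors $u\in F$. For homogeneous elements, taking the initial monomial commutes with setting $x_0=1$.

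Suppose that setting $x_0=1$ maps a graded submodule $\tilde M\subseteq F^h$ onto $M$. Every $f\in M$ then has a homogeneous preimage in $\tilde M$, obtained by multiplying the components of any preimage by powers of $x_0$. Therefore a homogeneous Gr\"obner basis of $\tilde M$ maps to a Gr\"obner basis of $M$.

\section{Subtracting from a Hilbert series}

The first lemma says that a term $t^d/(1-t)^k$ can be removed from a Hilbert series at the cost of one in the generating degree.

\begin{lemma}\label{peel}
Let $W$ be a graded module generated in degrees at most $d$, and let $1\leq k\leq\dim W$. Then there is a graded module $W'$, generated in degrees at most $d+1$, with
\[
\HS_{W'}=\HS_W-\frac{t^d}{(1-t)^k}.
\]
\end{lemma}

\begin{proof}
The truncation $W_{\geq d}$ is a quotient of a sum of copies of $S(-d)$. Passing to an initial module of the kernel, we see that $W$ has the same Hilbert series as
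\[
W/W_{\geq d}\ \oplus\ \bigoplus_j (S/I_j)(-d)
\]
for some monomial ideals $I_j$. The first summand has finite length, so $\dim S/I_j\geq k$ for some $j$. The minimal primes of $I_j$ are generated by variables, so $I_j$ lies in an ideal $P$ generated by exactly $n-k$ variables. Replace $S/I_j$ by $P/I_j$, which is generated in degree $1$. Since $\HS_{S/P}=1/(1-t)^k$, the resulting sum is the required $W'$.
\end{proof}

Call a polynomial $h\in\N[t]$ \emph{$d$-full} if $t^z$ occurs in $h$ for every $z$ with $d\leq z\leq\deg h$. The condition is empty if $h=0$ or $\deg h<d$.

\begin{lemma}\label{gap}
Let $d,k\geq1$, and let $W$ be a graded module generated in degrees at most $d$. Suppose that
\[
\HS_W=\frac{h(t)}{(1-t)^k}+E(t),
\]
where $h\in\N[t]$ is $d$-full and $E\in\N[[t]]$ is nonzero. Then
\[
\ord E<2\left[\tfrac12\left(d+h(1)+1\right)\right]^{2^{k-1}}.
\]
\end{lemma}

\begin{proof}
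Put $w=h(1)$ and $b=d+w$. Write $h=t^{a_0}+\dots+t^{a_{w-1}}$ with $a_0\leq\dots\leq a_{w-1}$. Every integer $z$ with $d\leq z<a_i$ is among $a_0,\dots,a_{i-1}$, so $a_i\leq d+i$. Thus
\[
h_i=\frac{t^{a_i}-t^{d+i}}{1-t}=\sum_{a_i\leq z<d+i}t^z
\]
lies in $\N[t]$. We claim that for $i=0,\dots,w$ some module generated in degrees at most $d+i$ has Hilbert series
\[
\frac{h_0+\dots+h_{i-1}}{(1-t)^{k-1}}+\frac{t^{a_i}+\dots+t^{a_{w-1}}}{(1-t)^k}+E.
\]
For $i=0$ take $W$. If the claim holds for some $i<w$, the displayed series is at least $t^{a_i}/(1-t)^k$ coefficientwise, so the module has dimension at least $k$. Lemma~\ref{peel} lets us subtract $t^{d+i}/(1-t)^k$, which gives the claim for $i+1$.

For $i=w$ we get a module $W'$, generated in degrees at most $b$, with
\[
\HS_{W'}=\frac{\tilde h}{(1-t)^{k-1}}+E,\qquad \tilde h=h_0+\dots+h_{w-1}.
\]
Here $\deg\tilde h<b$ and $\tilde h(1)\leq d+(d+1)+\dots+(b-1)\leq\binom b2$.

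Let $k=1$. In each degree $z\geq b$, the dimension of $W'_z$ is the coefficient of $t^z$ in $E$. If $\ord E>b$, then $W'_b=0$. Hence $W'_{\geq b}=0$ and $E=0$, a contradiction. So $\ord E<b+1$, as asserted.

Let $k>1$. The polynomial $\tilde h$ is $b$-full, and since $b\geq1$,
\[
\frac{b+\tilde h(1)+1}{2}\leq\frac{b^2+b+2}{4}\leq\left(\frac{b+1}{2}\right)^2.
\]
Induction on $k$, applied to $W'$, gives $\ord E<2\left[\frac12(b+1)\right]^{2^{k-1}}$.
\end{proof}

\section{Comparison with a complete intersection}

The following statement serves for both the graded and the non-graded case.

\begin{theorem}\label{key}
Let $r\geq1$, and let $I\subset S$ be generated by a regular sequence of forms of degrees $d_1,\dots,d_{n-r}$. Let $M=IF+Sf_1+\dots+Sf_s$, where the $f_i$ are homogeneous of degrees at most $D$, and $D\geq\max\{l,1\}$. Assume that $\dim F/M=r$, and that either $I=0$ or every $e_j$ occurs in some $f_i$. For every monomial order, the reduced Gr\"obner basis $G$ of $M$ satisfies
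\[
\deg(G)<2\left[\tfrac12\left(d_1\cdots d_{n-r}\,m+D\right)\right]^{2^{r-1}}.
\]
\end{theorem}

\begin{proof}
Let $u$ be a minimal monomial generator of $N=\ini(M)$, and let $N'$ be generated by the other minimal monomial generators. Then $E=\HS_{N/N'}$ has order $\deg u$. The module
\[
W=M/IF\ \oplus\ F/N'
\]
is generated in degrees at most $D$. Since $\HS_{F/N}=\HS_{F/M}$, formula \eqref{ci} gives
\[
\HS_W=\HS_{F/IF}+E=\frac{h}{(1-t)^r}+E,\qquad h=q(t)\sum_{j=1}^m t^{\deg e_j}.
\]
We have $h(1)=d_1\cdots d_{n-r}\,m$. The summand $t^lq$ contains every exponent from $l$ to $\deg h$, so $h$ is $D$-full.

Lemma~\ref{gap} now bounds $\deg u$ as required, except that it has $h(1)+1$ where we want $h(1)$. It therefore suffices to modify $W$ so that $h(1)$ drops, while $E$ is unchanged and the hypotheses of that lemma still hold with $d=D$.

Suppose that $l<D$. The module $F/N'$ is the direct sum of the modules $Se_j/(N'\cap Se_j)$. One of these has dimension at least $r$, because $\dim F/N=r$. Apply Lemma~\ref{peel} to that summand with $d=\deg e_j$ and $k=r$. The new $W$ is still generated in degrees at most $D$, and $h$ becomes $h-t^{\deg e_j}\in\N[t]$, which is still $D$-full.

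Suppose instead that $\deg e_j=D$ for some $j$. The $e_j$-coordinates of the $f_i$ are then constants. If one of them is nonzero, the $S/I$-module $M/IF$ maps onto the free module $(S/I)e_j$, and so has it as a graded direct summand. If all of them are zero, then $I=0$ and $N'\cap Se_j=0$, so $(S/I)e_j$ is a direct summand of $F/N'$. In either case, delete this summand from $W$. This omits the $j$th term from the sum defining $h$, and the result is $D$-full for the same reason as before.
\end{proof}

We now obtain Theorem~\ref{A}, together with the finer form in terms of $\delta$ that is also given in \citet{liang}.

\begin{theorem}\label{graded}
In the setting of Theorem~\ref{A}, define $\delta$ from the homogeneous generators as in Section~\ref{fitting}. If $r=0$, then
\[
\deg(G)\leq n\delta+l-n+1\leq Dmn-n+1.
\]
If $r\geq1$, then
\[
\deg(G)\leq2\left[\tfrac12\left(\delta^{n-r}m+D\right)\right]^{2^{r-1}}
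\leq2\left[\tfrac12\left((Dm)^{n-r}m+D\right)\right]^{2^{r-1}}.
\]
\end{theorem}

\begin{proof}
If $r=n$, put $I=0$. Otherwise the proper homogeneous ideal $J$ is generated in degrees at most $\delta$, so its component $J_\delta$ generates an ideal with the same radical. By Lemma~\ref{avoid}, $J$ contains an ideal $I$ generated by a regular sequence of $n-r$ forms of degree $\delta$. In both cases $IF\subseteq M$.

If $r\geq1$, the hypotheses of Theorem~\ref{key} hold by Section~\ref{fitting}, and that theorem gives the bound. If $r=0$, then by \eqref{ci} the module $F/IF$ vanishes in degree $z=n(\delta-1)+l+1$. So $\ini(M)$ contains $F_z$. As $z>l$, it has no minimal generator of degree above $z$. Finally, $\delta\leq Dm-l$ gives $z\leq Dmn-n+1$.
\end{proof}

\section{Non-graded case}

To apply Theorem~\ref{key} we need elements of $J$ whose homogenizations are a regular sequence. The next lemma is known from \citet{sombra} and \citet{binaei}, and we include a proof. It uses B\'ezout's inequality in the following form \citep[\S12.3]{fulton}: if $L$ is a field and $p_1,\dots,p_c$ have degrees at most $\delta$, then $L[x_1,\dots,x_c]/(p_1,\dots,p_c)$ has $L$-dimension at most $\delta^c$ whenever that dimension is finite.

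\begin{lemma}\label{affine}
Let $J\subsetneq S$ be an ideal of height $c\geq1$ generated by polynomials of degrees at most $\delta$. Then there are $g_1,\dots,g_c\in J$, of degrees at most $\delta^c$, such that $g_1^h,\dots,g_c^h$ is a regular sequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{avoid}, $J$ contains an ideal $P=(p_1,\dots,p_c)$ of height $c$ with $\deg p_i\leq\delta$. Let $P^h=(p^h:p\in P)$. The graded ring $S[x_0]/(P^h,x_0)$ has dimension $n-c$. After a linear change of $x_1,\dots,x_n$, which does not affect the assertion, it has $x_{c+1},\dots,x_n$ as a system of parameters.

Put $R=\K[x_{c+1},\dots,x_n]$. Then $S[x_0]/P^h$ is finite over $R[x_0]$, so each $x_i$ with $1\leq i\leq c$ satisfies a homogeneous integral equation over $R[x_0]$. Setting $x_0=1$ gives $q_i\in P\cap R[x_i]$, monic in $x_i$, with $\deg q_i=\deg_{x_i}q_i$.

For each associated prime $\mathfrak p$ of $P$, the ring $S/\mathfrak p$ has dimension $n-c$ and is finite over $R$, so $\mathfrak p\cap R=0$. Hence $S/P$ embeds in the finite $L$-algebra $L[x_1,\dots,x_c]/(p_1,\dots,p_c)$, where $L$ is the fraction field of $R$. Let $g_i\in L[x_i]$ be the minimal polynomial of $x_i$ in this algebra. B\'ezout's inequality gives $\deg_{x_i}g_i\leq\delta^c$.

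Since $g_i$ is a monic factor of $q_i$, Gauss's lemma shows that $g_i$ and $q_i/g_i$ lie in $R[x_i]$. The embedding then gives $g_i\in P$. The function $\deg-\deg_{x_i}$ is nonnegative, is additive on products, and vanishes on $q_i$. So $\deg g_i=\deg_{x_i}g_i\leq\delta^c$, and $g_i^h$ is monic in $x_i$ over $R[x_0]$. Monic polynomials of positive degree in distinct variables over $R[x_0]$ form a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Use the notation of Section~\ref{fitting}, so that $c=n-r$. If $c=0$, put $I=0$. Otherwise put $I=(g_1^h,\dots,g_c^h)$ with $g_i\in J$ as in Lemma~\ref{affine}. The product of the degrees of the $g_i$ is at most $(Dm)^{c^2}$. Let
\[
\tilde M=IF^h+S[x_0]f_1^h+\dots+S[x_0]f_s^h.
\]
Since $JF\subseteq M$, setting $x_0=1$ maps $\tilde M$ onto $M$.

The module $F^h/\tilde M$ is killed by $I$, so its dimension is at most $r+1$. Inverting $x_0$ turns it into $(F/M)[x_0,x_0^{-1}]$, up to the change of variables $x_i\mapsto x_i/x_0$, so its dimension is exactly $r+1$. Apply Theorem~\ref{key} with $n+1$ and $r+1$ in place of $n$ and $r$. It shows that the reduced Gr\"obner basis of $\tilde M$ has degree at most
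\[
2\left[\tfrac12\left((Dm)^{c^2}m+D\right)\right]^{2^r}.
\]
By Section~\ref{homog}, setting $x_0=1$ gives a Gr\"obner basis of $M$ within the same bound. Its initial monomials include all minimal generators of $\ini(M)$, which are the initial monomials of the reduced basis. If the order refines the degree, every element has the degree of its initial monomial.
\end{proof}

\section{Reduced bases in the non-graded case}

For an order that does not refine the degree, the trailing terms of the reduced basis can exceed the bound of Theorem~\ref{B}. When $n=4$ and $m=r=3$, that bound is $2(5D)^8$. The degrees in the next proposition grow like $D^9$.

\begin{proposition}\label{counter}
Let $S=\C[a,b,x,y]$ and $F=S^3$, with basis in degree $0$. There is a position-over-term order on $F$ with the following property. For every $d\geq2$, some submodule $M$ with $\dim F/M=3$, generated in degrees at most $D=2d+1$, has a reduced Gr\"obner basis of degree at least $\binom d2^2d^5$.
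\end{proposition}

\begin{proof}
Order the monomials $a^ib^jx^ky^z$ by comparing the vectors $(i+j,k,z,i)$ lexicographically. On $F$, compare positions first, with $e_1\succ e_2\succ e_3$.

\emph{Step 1: an initial monomial with a high power of $a$.} Choose $\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d\in\C$ algebraically independent over $\mathbb Q$, and let
\[
I_1=b\cdot\Big(\prod_{u=1}^d(x-\alpha_u),\ \prod_{v=1}^d(by-ax-\beta_vb)\Big).
\]
This ideal is homogeneous in $(a,b)$, and hence so are the elements of its reduced Gr\"obner basis. Over $\C(a,b)$ it becomes the ideal of the $d^2$ points $(x,y)=(\alpha_u,\alpha_ua/b+\beta_v)$. Their $y$-coordinates are distinct, so by interpolation $x$ is congruent to a polynomial in $y$. Clearing denominators and taking a component homogeneous in $(a,b)$, we find a monomial of the form $a^ib^jx$ in $\ini(I_1)$.

Let $g$ be an element of the reduced basis of $I_1$ whose initial monomial divides this one. If $\ini(g)$ did not involve $x$, then $g$ would lie in $I_1\cap\C[a,b]=0$. So, after renaming the exponents, $\ini(g)=a^ib^jx$. By the choice of order,
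\[
g=q(a,b)\,x+p(a,b,y),
\]
where $q(a,1)$ is nonzero of degree $i$.

The polynomial $g$ vanishes at $(\sigma,1,\alpha_u,\sigma\alpha_u+\beta_v)$ for all $\sigma\in\C$ and all $u,v$. Take $\sigma=(\beta_{v'}-\beta_v)/(\alpha_u-\alpha_{u'})$ with $u<u'$ and $v<v'$. The points indexed by $(u,v)$ and $(u',v')$ then differ only in their $x$-coordinates, so $q(\sigma,1)=0$. These values of $\sigma$ are distinct, and therefore $i\geq\binom d2^2$.

\emph{Step 2: two substitutions.} For $\lambda,\mu,\nu\in\C\setminus\{0\}$, let
\[
I_2=(b-\lambda x^d,\ a-\mu x^{d^2}),\qquad I_3=(b-y^d,\ a-y^{d^2},\ x-\nu y^{d^3}).
\]
The displayed generators are Gr\"obner bases, with $\ini(I_2)=(b,a)$ and $\ini(I_3)=(b,a,x)$. So the normal form maps $\phi_2$ and $\phi_3$ are the corresponding substitutions. Both ideals are generated in degree $d$, since we may replace $x^{d^2}$ by $(b/\lambda)^d$ in $I_2$, and $y^{d^2},y^{d^3}$ by $b^d,a^d$ in $I_3$. Put
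\[
M=I_1(e_1-e_2)+I_2(e_2-e_3)+I_3e_3.
\]
This module is generated in degrees at most $2d+1$. The quotient $F/M\cong S/I_1\oplus S/I_2\oplus S/I_3$ has dimension $3$, and $\ini(M)=\bigoplus_k\ini(I_k)e_k$.

With $f=g-\phi_2g$, the module $M$ contains
\[
g(e_1-e_2)+f(e_2-e_3)+(f-\phi_3f)e_3=g\,e_1-(\phi_2g)\,e_2+(\phi_3\phi_2g-\phi_3g)\,e_3.
\]
The initial monomial of this element is a minimal generator of $\ini(M)$, and its other monomials lie outside $\ini(M)$. It therefore belongs to the reduced Gr\"obner basis of $M$.

The map $\phi_3\phi_2$ fixes $y$ and sends
\[
a\mapsto\mu\nu^{d^2}y^{d^5},\qquad b\mapsto\lambda\nu^dy^{d^4},\qquad x\mapsto\nu y^{d^3}.
\]
Regard $\lambda,\mu,\nu$ as indeterminates for a moment. Distinct monomials of $g$ have distinct images under $\phi_3\phi_2$. The image of $\ini(g)$ involves $\mu$, whereas $\phi_3g$ does not. So this image occurs in $\phi_3\phi_2g-\phi_3g$. For general values of $\lambda,\mu,\nu$, the third coordinate above therefore has degree at least $id^5\geq\binom d2^2d^5$.
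\end{proof}

The example uses $m=3$. It does not decide whether the bound of Theorem~\ref{B} holds for the reduced bases of ideals under all orders.

\begin{thebibliography}{99}

\bibitem[Aschenbrenner and Leykin(2009)]{AL}
Aschenbrenner, M., Leykin, A., 2009. Degree bounds for Gr\"obner bases in algebras of solvable type. J. Pure Appl. Algebra 213. arXiv:0710.4945.

\bibitem[Binaei et~al.(2018)]{binaei}
Binaei, B., Hashemi, A., Seiler, W.M., 2018. A Pommaret bases approach to the degree of a polynomial ideal. Appl. Algebra Engrg. Comm. Comput. 29. arXiv:1809.10964.

\bibitem[Dub\'e(1990)]{dube}
Dub\'e, T.W., 1990. The structure of polynomial ideals and Gr\"obner bases. SIAM J. Comput. 19, 750--773.

\bibitem[Eisenbud(1995)]{eisenbud}
Eisenbud, D., 1995. Commutative Algebra with a View Toward Algebraic Geometry. Graduate Texts in Mathematics 150, Springer.

\bibitem[Fulton(1998)]{fulton}
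Fulton, W., 1998. Intersection Theory, 2nd ed. Springer.

\bibitem[Gasharov(1997)]{gasharov}
Gasharov, V., 1997. Extremal properties of Hilbert functions. Illinois J. Math. 41, 612--629.

\bibitem[Giusti(1984)]{giusti}
Giusti, M., 1984. Some effectivity problems in polynomial ideal theory. In: EUROSAM 84, Lecture Notes in Comput. Sci. 174, Springer, 159--171.

\bibitem[Gotzmann(1978)]{gotzmann}
Gotzmann, G., 1978. Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes. Math. Z. 158, 61--70.

\bibitem[Hashemi et~al.(2021)]{HPS}
Hashemi, A., Parnian, H., Seiler, W.M., 2021. Degree upper bounds for involutive bases. Math. Comput. Sci. 15, 233--254.

\bibitem[Hoa(2008)]{hoa}
Hoa, L.T., 2008. Finiteness of Hilbert functions and bounds for Castelnuovo--Mumford regularity of initial ideals. Trans. Amer. Math. Soc. 360. arXiv:math/0608118.

\bibitem[Liang(2022)]{liang}
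Liang, Y., 2022. Degree bounds for Gr\"obner bases of modules. J. Symbolic Comput. 111. arXiv:1905.07517.

\bibitem[Maclagan and Smith(2005)]{MS}
Maclagan, D., Smith, G.G., 2005. Uniform bounds on multigraded regularity. J. Algebraic Geom. 14. arXiv:math/0305215.

\bibitem[Mayr and Ritscher(2013)]{mayr}
Mayr, E.W., Ritscher, S., 2013. Dimension-dependent bounds for Gr\"obner bases of polynomial ideals. J. Symbolic Comput. 49, 78--94.

\bibitem[M\"oller and Mora(1984)]{moller}
M\"oller, H.M., Mora, F., 1984. Upper and lower bounds for the degree of Groebner bases. In: EUROSAM 84, Lecture Notes in Comput. Sci. 174, Springer, 172--183.

\bibitem[Nagel(2026)]{nagel}
Nagel, U., 2026. Macaulay constants and vanishing of cohomology. arXiv:2602.16619.

\bibitem[Sombra(1997)]{sombra}
Sombra, M., 1997. Bounds for the Hilbert function of polynomial ideals and for the degrees in the Nullstellensatz. J. Pure Appl. Algebra 117/118, 565--599.

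\end{thebibliography}

\end{document}
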